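\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage{hyperref}

\newcommand{\LE}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\prom}{\hat\partial}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Fixed points and the promotion Markov chain]{Fixed points and the spectrum of the promotion Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 06A07, 60J10; Secondary 05A05}

\begin{abstract}
We give a short proof of the theorem of Ayyer, Klee, and Schilling on the eigenvalues and multiplicities of the promotion Markov chain of a rooted forest. In a forest, the sliding path of promotion does not depend on the labels. This lets us list the fixed points of any product of promotion operators, and the theorem follows by taking traces. No semigroup theory or representation theory is used. We also obtain short proofs of the derangement formula for unions of chains and of the $\R$-triviality of the promotion monoid.
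\end{abstract}


\maketitle

\section{Introduction}

Ayyer, Klee, and Schilling~\cite{AKS} turned Sch\"utzenberger's promotion~\cite{Sch} into a Markov chain on the linear extensions of a finite poset $P$. At each step an element $i$ is drawn with probability $x_i$, and promotion is performed starting from $i$. For an antichain this is the Tsetlin library, whose spectrum was found by Donnelly~\cite{Don}, Kapoor and Reingold~\cite{KR}, and Phatarfod~\cite{Pha}. The main theorem of~\cite{AKS} extends their result to all rooted forests. Each upper set $S$ of $P$ contributes the eigenvalue $\sum_{i\in S}x_i$, and its multiplicity is one of Brown's derangement numbers~\cite{Bro} (see Theorem~\ref{theorem.eigenvalues}).

The original proof has three stages. The monoid generated by the promotion operators is first shown to be weakly ordered, and hence $\R$-trivial by~\cite{BBBS}, through a study of its idempotents and their images and fibers. Steinberg's results on semigroup representations~\cite{Ste06,Ste08} then give the spectrum in terms of a semi-lattice attached to the monoid. Finally, this semi-lattice is compared with the lattice of upper sets, which is in general larger. The later treatments known to us all rest on this proof. The survey~\cite{AKS2} and the general theory of Ayyer, Schilling, Steinberg, and Thi\'ery~\cite{ASST} refer to~\cite{AKS} for $\R$-triviality, and the extensions by Poznanovi\'c and Stasikelis~\cite{PS18,PS19} take the forest case as their input.

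In this paper we replace all three stages by one count (see Lemma~\ref{lemma.fixed}). If $S$ is the upper set generated by the starting points of a sequence of promotions, then the sequence fixes exactly as many linear extensions as $P\setminus S$ has. The reason is that repeating the sequence flushes all the original labels out of $S$ and leaves the other labels alone. Summing over all sequences of length $k$ gives the trace of the $k$th power of the transition matrix, and these traces determine the spectrum. Beyond basic linear algebra, the only result we quote in the proof is M\"obius inversion.

Several ingredients are known. Lemma~\ref{lemma.slide} is a reformulation of~\cite[Lemma 6.5]{AKS}, and we prove it from the definitions. The word $\rho$ in Lemma~\ref{lemma.fixed} is closely related to the common right factors of~\cite[Section 6.2]{AKS}. Letting the labels grow under promotion is a familiar device for tableaux, where it is called gromotion (see for example~\cite{PSw}). Multiplicities are obtained from fixed point counts by M\"obius inversion in the character theory of~\cite{Ste06,Ste08,ASST}, and we recall the elementary version with traces of powers from the work of Bidigare, Hanlon, and Rockmore~\cite{BHR} on hyperplane arrangements. Our contribution is the direct count of the fixed points of every product of promotion operators, which removes the need for any information about the monoid.

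Section~\ref{section.promotion} defines the Markov chain and describes one step of it on a rooted forest. In Section~\ref{section.eigenvalues} we state and prove the eigenvalue theorem; the proof is complete at the end of Section~\ref{subsection.proof}. The rest of that section treats unions of chains and $\R$-triviality. Section~\ref{section.outlook} comments on other posets.

\section{Extended promotion on rooted forests}
\label{section.promotion}

\subsection{Definition of the Markov chain}

Let $(P,\preceq)$ be a poset on $[n]=\{1,\dots,n\}$. A \textbf{linear extension} of $P$ is a word $\pi=\pi_1\cdots\pi_n$ that lists each element once, with $i$ to the left of $j$ whenever $i\prec j$. We write $\LE(P)$ for the set of linear extensions. The empty poset has exactly one.

Operators act on the right. For $1\le p<n$, the operator $\tau_p$ on $\LE(P)$ exchanges $\pi_p$ and $\pi_{p+1}$ if they are incomparable, and does nothing otherwise. \textbf{Extended promotion} from the element $i$ is the operator
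\[
	\pi\prom_i=\pi\,\tau_p\tau_{p+1}\cdots\tau_{n-1},\qquad\text{where }\pi_p=i.
\]
Let $G_i$ be its matrix, so that the $(\pi',\pi)$ entry of $G_i$ is $1$ if $\pi'=\pi\prom_i$ and $0$ otherwise. The \textbf{transition matrix} of the promotion Markov chain is
\[
	M=x_1G_1+\cdots+x_nG_n.
\]
In the Markov chain the $x_i$ are probabilities, but we allow them to be arbitrary complex numbers.

\subsection{Sliding labels}

From now on $P$ is a \textbf{rooted forest}: each element is covered by at most one element, called its \textbf{successor}. Maximal elements are called \textbf{roots}. The elements $j\succeq i$ thus form a chain that runs from $i$ to a root.

A \textbf{labeling} of $\pi\in\LE(P)$ is a map $t$ from $P$ to the positive integers such that $t(\pi_1)<\cdots<t(\pi_n)$. The labels need not be consecutive, and $\pi$ is recovered by sorting the elements by their labels. Given an integer $N$ larger than all labels, the \textbf{slide} at $i$ with new label $N$ makes the following simultaneous changes:
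\begin{itemize}
\item each $j\succeq i$ that is not a root takes the label of its successor;
\item the root $r\succeq i$ takes the label $N$.
\end{itemize}
Since labels increase along $\prec$, the slide strictly increases the label of every $j\succeq i$. All other elements keep their labels.

\begin{lem}\label{lemma.slide}
The slide at $i$ turns a labeling of $\pi$ into a labeling of $\pi\prom_i$.
\end{lem}

\begin{proof}
Let $i=c_0\prec c_1\prec\cdots\prec c_h$ be the elements $\succeq i$, and factor
\[
	\pi=u\;c_0\,u_0\;c_1\,u_1\cdots c_h\,u_h
\]
with possibly empty words $u,u_0,\dots,u_h$. A letter of $u_a$ is not below $c_a$, since it stands to the right of $c_a$. It is not above $c_a$, since it is none of $c_{a+1},\dots,c_h$. Hence the successive operators $\tau$ carry $c_0$ across $u_0$, leave the pair $c_0c_1$ in place, carry $c_1$ across $u_1$, and so on. This gives
\[
	\pi\prom_i=u\;u_0\,c_0\;u_1\,c_1\cdots u_h\,c_h.
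\]
This word arises from $\pi$ by deleting $c_0$, writing $c_{a-1}$ in place of $c_a$ for $1\le a\le h$, and appending $c_h$. It is therefore sorted by the labels after the slide.
\end{proof}

\begin{eg}\label{example.running}
Let $P$ be the forest on $[4]$ whose only relations are $1\prec3$ and $2\prec3$. Sliding three times at $1$, with new labels $5,6,7$, gives the following labelings $(t(1),\dots,t(4))$ and linear extensions:
\[
\begin{array}{ccccccc}
(1,2,3,4)&\to&(3,2,5,4)&\to&(5,2,6,4)&\to&(6,2,7,4)\\
1234&&2143&&2413&&2413.
\end{array}
\]
\end{eg}

\section{Fixed points and eigenvalues for rooted forests}
\label{section.eigenvalues}

\subsection{Main results}

A subset $S\subseteq P$ is an \textbf{upper set} if $i\in S$ and $j\succeq i$ imply $j\in S$. Let $L$ be the lattice of upper sets under inclusion, with M\"obius function $\mu$. The \textbf{derangement number} of $S\in L$ is
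\[
	d_S=\sum_{T\in L,\ T\supseteq S}\mu(S,T)\,f([T,P]),
\]
where $f([T,P])$ counts the maximal chains of $L$ from $T$ to $P$. Such a chain adds the elements of $P\setminus T$ one at a time, in the reverse order of a linear extension, so $f([T,P])=|\LE(P\setminus T)|$. By M\"obius inversion~\cite[Section 3.7]{Sta}, the $d_S$ are the unique numbers satisfying
\begin{equation}\label{equation.d}
	|\LE(P\setminus S)|=\sum_{T\in L,\ T\supseteq S}d_T\qquad\text{for all }S\in L.
\end{equation}
We write $x_S=\sum_{i\in S}x_i$.

\begin{thm}[{\cite[Theorem 5.2]{AKS}}]\label{theorem.eigenvalues}
For every rooted forest $P$, the integers $d_S$ are nonnegative and
\[
	\det(\lambda\mathbbm{1}-M)=\prod_{S\in L}(\lambda-x_S)^{d_S}.
\]
\end{thm}

In~\cite{AKS} the characteristic polynomial is written as $\det(M-\lambda\mathbbm{1})$, with the overall sign $(-1)^{|\LE(P)|}$ suppressed.

For unions of chains the multiplicities count actual derangements. If $Q$ is a disjoint union of chains, number its elements $1,\dots,|Q|$, one chain after another and each from bottom to top. Let $\mathfrak d_Q$ be the number of $\pi\in\LE(Q)$ with $\pi_p\ne p$ for all $p$. In particular $\mathfrak d_\emptyset=1$.

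\begin{thm}[{\cite[Theorem 5.3]{AKS}}]\label{theorem.chains}
If $P$ is a disjoint union of chains, then $d_S=\mathfrak d_{P\setminus S}$ for all $S\in L$.
\end{thm}

\subsection{Proof of Theorem~\ref{theorem.eigenvalues}}
\label{subsection.proof}

For a word $w=i_1\cdots i_k$ in the alphabet $[n]$, let $S(w)$ be the smallest upper set containing $i_1,\dots,i_k$.

\begin{lem}\label{lemma.fixed}
The operator $g=\prom_{i_1}\cdots\prom_{i_k}$ has exactly $|\LE(P\setminus S(w))|$ fixed points in $\LE(P)$.
\end{lem}

\begin{proof}
Put $S=S(w)$, and let $\overline\pi\in\LE(P\setminus S)$ be the word $\pi$ with the letters of $S$ deleted. A slide at an element of $S$ changes no label outside $S$, so by Lemma~\ref{lemma.slide}
\begin{equation}\label{equation.invariant}
	\overline{\pi\prom_i}=\overline\pi\qquad\text{for all }i\in S.
\end{equation}
We claim that there is an ordering $\rho$ of $S$, depending only on $w$, such that
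\begin{equation}\label{equation.flush}
	\pi g^n=\overline\pi\,\rho\qquad\text{for all }\pi\in\LE(P).
\end{equation}
Label $\pi$ by $1,\dots,n$ and perform the $nk$ slides of $g^n$, with new labels $n+1,n+2,\dots$ in turn. The labels outside $S$ never change. The label of each element of $S$ increases at least once in each of the $n$ rounds, so it ends up larger than $n$. At the end, therefore, $S$ carries only new labels. The rule for a slide does not look at the values of the labels, so the route of each new label depends on $w$ and not on $\pi$. Sorting by the final labels gives~\eqref{equation.flush}.

By~\eqref{equation.flush}, every fixed point of $g$ has the form $\sigma\rho$ with $\sigma\in\LE(P\setminus S)$. Conversely, given such a $\sigma$, append any linear extension of $S$ to obtain $\pi\in\LE(P)$ with $\overline\pi=\sigma$. Then $\sigma\rho=\pi g^n$ lies in $\LE(P)$, and by~\eqref{equation.flush} and~\eqref{equation.invariant}
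\[
	(\sigma\rho)g=(\pi g)g^n=\overline{\pi g}\,\rho=\sigma\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.eigenvalues}]
The trace of $G_{i_k}\cdots G_{i_1}$ is the number of fixed points of $\prom_{i_1}\cdots\prom_{i_k}$. An upper set $T$ contains $S(w)$ if and only if it contains every letter of $w$. Hence Lemma~\ref{lemma.fixed} and~\eqref{equation.d} give, for all $k\ge0$,
\[
	\tr M^k=\sum_{w=i_1\cdots i_k}x_{i_1}\cdots x_{i_k}\sum_{T\in L,\ T\supseteq S(w)}d_T
	=\sum_{T\in L}d_T\,(x_T)^k,
\]
where $0^0=1$. On the other hand $\tr M^k=\sum_z m(z)z^k$, where $m(z)$ is the algebraic multiplicity of $z\in\mathbb C$ as an eigenvalue of $M$. The sequences $(z^k)_{k\ge0}$ for distinct $z$ are linearly independent, by the Vandermonde determinant. It follows that
\[
	m(z)=\sum_{T\in L,\ x_T=z}d_T\qquad\text{for all }z\in\mathbb C.
\]
For $x_i=2^i$ the numbers $x_T$ are distinct, which shows that $d_T\ge0$. For arbitrary $x_i$, the same identity is the asserted factorization.
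\end{proof}

\begin{eg}
Take the forest of Example~\ref{example.running}. For $w=1$ we have $S(w)=\{1,3\}$ and $\rho=13$, so the fixed points of $\prom_1$ are $2413$ and $4213$. Solving~\eqref{equation.d} from the top of $L$ downwards gives
\[
\begin{array}{c|cccccccccc}
S&1234&123&134&234&13&23&34&3&4&\emptyset\\ \hline
|\LE(P\setminus S)|&1&1&1&1&2&2&2&6&2&8\\
d_S&1&0&0&0&1&1&1&2&0&2
\end{array}
\]
The eight eigenvalues of $M$ are thus $x_1+x_2+x_3+x_4$, $x_1+x_3$, $x_2+x_3$, $x_3+x_4$, $x_3$ (twice), and $0$ (twice).
\end{eg}

\subsection{Proof of Theorem~\ref{theorem.chains}}

We use the classical reduction of a permutation to a derangement by deleting its fixed points; compare~\cite{Wac,EFW}.

For a tuple $\mathbf m=(m_1,\dots,m_r)$ of nonnegative integers, cut the interval $[m_1+\cdots+m_r]$ into consecutive blocks of sizes $m_1,\dots,m_r$. Let $A(\mathbf m)$ be the set of permutations that increase on each block, and let $D(\mathbf m)$ consist of those without fixed points. If $P$ has $r$ chains and $P\setminus S$ keeps $m_a$ elements of the $a$th chain, then $A(\mathbf m)$ consists of the inverses of the linear extensions of $P\setminus S$, numbered consecutively. In particular $|D(\mathbf m)|=\mathfrak d_{P\setminus S}$. The upper sets $T\supseteq S$ correspond to the tuples $\mathbf m'\le\mathbf m$, compared entrywise. By the uniqueness in~\eqref{equation.d}, it suffices to show that
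\begin{equation}\label{equation.derangements}
	|A(\mathbf m)|=\sum_{\mathbf m'\le\mathbf m}|D(\mathbf m')|.
\end{equation}

To delete a fixed point $p$ of a permutation $t$, remove row $p$ and column $p$ from its matrix. At the other positions $j$, neither this operation nor its inverse changes the relative order of the values or the sign of $t(j)-j$. Deleting all fixed points of $t\in A(\mathbf m)$ thus yields a tuple $\mathbf m'\le\mathbf m$ and a permutation $t'\in D(\mathbf m')$.

We show that each such pair $(\mathbf m',t')$ arises exactly once. If $t$ increases on a block, then $t(j)-j$ weakly increases there, so its signs read
\[
	-\cdots-\;0\cdots0\;+\cdots+.
\]
The same holds for $t'$, with no zeros. The only candidate for $t$ is therefore obtained by inserting $m_a-m'_a$ fixed points into the $a$th block of $t'$, after the minus signs and before the plus signs. This candidate does lie in $A(\mathbf m)$: an inserted point $p$ and an old position $j$ in the same block satisfy either $t(j)<j<p=t(p)$ or $t(p)=p<j<t(j)$. This proves~\eqref{equation.derangements}.\qed

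\subsection{The promotion monoid}

A monoid $\mathcal M$ is \textbf{$\R$-trivial} if $a\mathcal M=b\mathcal M$ implies $a=b$. We did not need this property, but it can be read off from~\eqref{equation.flush}.

\begin{cor}[{\cite[Theorem 6.9]{AKS}}]
For a rooted forest, the monoid generated by $G_1,\dots,G_n$ is $\R$-trivial.
\end{cor}

\begin{proof}
Passing from matrices to operators reverses products. So let $a,b,u,v$ be products of the $\prom_i$ with $a=ub$ and $b=va$; we must show that $a=b$. Put $g=uv$, so that $a=ga=g^na$. The upper set attached to this product contains the index of every factor of $v$, so~\eqref{equation.invariant} and~\eqref{equation.flush} give $vg^n=g^n$. Hence $b=vg^na=g^na=a$.
\end{proof}

\section{Outlook}
\label{section.outlook}

For any finite poset, the spectrum of $M$ is determined by the numbers of fixed points of the products of the $\prom_i$. The forest hypothesis enters only through Lemma~\ref{lemma.slide}. When an element has two covers, the sliding path depends on the labels and Lemma~\ref{lemma.fixed} can fail. For instance, on the three-element poset with $1\prec2$ and $1\prec3$ from~\cite[Example 6.12]{AKS}, the operator $\prom_1$ exchanges $123$ and $132$ and has no fixed point. The eigenvalues are nevertheless linear in the $x_i$ for this poset, and for the larger class built from forests and ladders in~\cite{PS18}. It is natural to ask whether a direct count of fixed points also gives the multiplicities for that class.

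\end{document}
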